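\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools}

\newcommand{\op}[1]{\prescript{o}{}{#1}}
\newcommand{\pp}[1]{\prescript{p}{}{#1}}
\newcommand{\pr}[1]{\prescript{s}{}{#1}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\epi}{epi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Optional and predictable projections of nonconvex set-valued processes and integrands}
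\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every measurable closed-valued process in a separable Banach space has an optional and a predictable projection. This answers a question of Kiiski and Perkki\"o, who treated convex-valued processes in $\R^d$. No convexity or boundedness is required, and the probability space need not be countably generated. When the process has an integrable selection, its projection is the closure of countably many projected selections. We also show that optional projections preserve c\`adl\`ag paths of compact-valued processes of class (D), and we construct projections of set-valued integrands without convexity or continuity assumptions.
\end{abstract}

\section{Introduction}

The conditional expectation of a random closed set exists as soon as the set has an integrable selection; see Hiai and Umegaki \cite{hu}. For nonconvex sets, it depends on the conditional atoms \cite{hn} of the probability space. This dependence, and the connection with regular conditional distributions, were studied by Dynkin and Evstigneev \cite{de} and Valadier \cite{val}.

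In continuous time, conditional expectations are replaced by optional and predictable projections. Their set-valued versions were considered by Wang \cite{wan} and by Kiiski and Perkki\"o \cite{kp}, and they have been applied to convex integral functionals in \cite{pp,pt}. In \cite{kp}, the projections of a convex-valued process in $\R^d$ are obtained by projecting its support function. That article leaves two problems open: the existence of projections of nonconvex processes \cite[Section~6]{kp}, and of set-valued integrands without continuity properties \cite[Section~7]{kp}. We are not aware of an earlier solution to either.

This article solves the first problem in full and the second for all jointly measurable closed-valued integrands. The values may lie in any separable Banach space, and the projection may be taken onto any Meyer $\sigma$-algebra between the predictable and the optional ones.

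The projection has to contain the projections of uncountably many selections, each outside an evanescent set. The usual essential supremum argument reduces such a family to a countable one only up to the null sets of a fixed measure. Our main observation is that countably many measures suffice: those carried by the rational times and by one further random time, at which the outcome first becomes a conditional atom. In general, this is not a stopping time.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:atoms} proves the above observation, and Section~\ref{sec:main} deduces the existence theorem together with an integral formula. There we also treat epi-projections, determine where projections are convex, and represent selections of the projection as projections of selections. Section~\ref{sec:paths} is concerned with regularity of paths and Section~\ref{sec:int} with set-valued integrands.

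\section{Set-valued processes and their projections}\label{sec:pre}

Let $(\Omega,\cF,P)$ be a complete probability space with a filtration $(\cF_t)_{t\ge0}$ satisfying the usual hypotheses, and put $\cF_{0-}=\cF_0$. A subset of $\Omega\times\R_+$ is \emph{evanescent} if it lies in $N\times\R_+$ for a null set $N$. Properties of processes, and relations between them, are meant outside an evanescent set.

We fix a $\sigma$-algebra $\cS$ that is generated by c\`adl\`ag processes and satisfies $\cP\subseteq\cS\subseteq\cO$, where $\cP$ and $\cO$ are the predictable and optional $\sigma$-algebras. Let $\cT_s$ be the set of stopping times $\tau$ with $\{(\omega,t)\mid\tau(\omega)\le t\}\in\cS$. Let $\cG_\tau$ be generated by the variables $v_\tau\one_{\{\tau<\infty\}}$ for $\cS$-measurable $v$. Constants $q$ belong to $\cT_s$, and $\cF_{q-}\subseteq\cG_q\subseteq\cF_q$. We use the following two theorems; see \cite{len} or the survey \cite{bb}.
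\begin{itemize}
\item \emph{Section theorem.} Every nonevanescent set in $\cS$ contains the graph $\gph\tau$ of some $\tau\in\cT_s$ with $P(\tau<\infty)>0$.
\item \emph{Projection theorem.} For every measurable $[0,\infty]$-valued process $v$ there is a unique $\cS$-measurable process $\pr v$ such that
\begin{equation}\label{eq:proj}
\pr v_\tau\one_{\{\tau<\infty\}}=E[v_\tau\one_{\{\tau<\infty\}}\mid\cG_\tau]\qquad\forall\,\tau\in\cT_s.
\end{equation}
\end{itemize}
For $\cS=\cO$ and $\cS=\cP$, these are the classical theorems \cite{dm}. Then $\cT_s$ consists of all stopping times or all predictable times, $\cG_\tau$ agrees with $\cF_\tau$ or $\cF_{\tau-}$ on $\{\tau<\infty\}$, and we write $\op v$ or $\pp v$, respectively.

Let $U\ne\{0\}$ be a separable Banach space with norm $|\cdot|$. A measurable process $w$ in $U$ is \emph{integrable} if $E[|w_\tau|\one_{\{\tau<\infty\}}]<\infty$ for all $\tau\in\cT_s$. Its projection is defined by \eqref{eq:proj} and exists by Lemma~\ref{lem:kernel} below. We write $d(u,C)$ for the distance from $u$ to $C\subseteq U$, with $d(u,\emptyset)=\infty$, and $\|C\|=\sup_{u\in C}|u|$. The Hausdorff distance is denoted by $H$.

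A closed-valued mapping $G$ from a measurable space to $U$ is \emph{measurable} if $\{G\cap O\neq\emptyset\}$ is measurable for every open $O$. This holds if and only if $d(u,G)$ is measurable for every $u$. It also holds if and only if $\dom G=\{G\ne\emptyset\}$ is measurable and $G=\cl\{g^k\mid k\in\N\}$ on $\dom G$ for measurable functions $g^k$, a \emph{Castaing representation} \cite[Chapter~III]{cv}. A \emph{selection} of a set-valued process $\Gamma$ is a measurable process $w$ with $w\in\Gamma$. We call $\Gamma$ \emph{integrable} if it has an integrable selection. The next definition is that of \cite{kp}.

\begin{definition}\label{def:proj}
The \emph{projection} $\pr\Gamma$ of a closed-valued process $\Gamma$ is the smallest $\cS$-measurable closed-valued process, if there is one, that contains $\pr w$ for every integrable selection $w$ of $\Gamma$.
\end{definition}

In the same way, the conditional expectation $E^{\cG}S$ of a random closed set $S$ is the smallest $\cG$-measurable random closed set that almost surely contains $E^{\cG}\zeta$ for each integrable selection $\zeta$ of $S$.

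\section{Conditional distributions and their atoms}\label{sec:atoms}

Let $Z=\{0,1\}^{\N}$ and let $\cM(Z)$ be the compact metrizable space of probability measures on $Z$. We identify $Z\times Z$ and $Z^{\N}$ with $Z$ when convenient. A $Z$-valued random variable is called a \emph{code}. A code $\xi'$ \emph{refines} $\xi$ if $\xi=\phi(\xi')$ for a Borel map $\phi$. Countably many codes always have a common refinement.

A set in a product $\sigma$-algebra belongs to the $\sigma$-algebra generated by countably many rectangles. Hence every measurable process in $U$ has the form $f_t(\xi(\omega))$ for a code $\xi$ and a Borel function $f$ on $\R_+\times Z$. Applying this to the domain and to a Castaing representation, we can write every measurable closed-valued process as
\begin{equation}\label{eq:factor}
\Gamma_t(\omega)=G_t(\xi(\omega)),
\end{equation}
where $G$ is closed-valued and Borel measurable on $\R_+\times Z$. Any refinement of $\xi$ can be used in place of $\xi$. For a function or a set-valued mapping $f$ on $\Omega\times\R_+\times Z$, we denote by $f(\xi)$ the process $f_t(\omega,\xi(\omega))$.

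The first lemma is a form of the regular disintegration of Schwartz \cite{sch} and of Knight's prediction process \cite{kni}.

\begin{lemma}\label{lem:kernel}
For every code $\xi$ there is a unique $\cS$-measurable $\cM(Z)$-valued process $\mu=\mu^\xi$ such that
\begin{equation}\label{eq:kernel}
\pr{[f(\xi)]}_t(\omega)=\int f_t(\omega,z)\,\mu_t(\omega,dz)
\end{equation}
for every $\cS\otimes\cB(Z)$-measurable $f\ge0$. The formula also holds for $U$-valued $f$ when $f(\xi)$ is integrable.
\end{lemma}
\begin{proof}
The clopen sets $C\subseteq Z$ form a countable algebra. Thus, outside a single set $N\times\R_+$ with $P(N)=0$, the numbers $\pr{[\one_C(\xi)]}_t(\omega)$ define a finitely additive probability on this algebra. By compactness it is countably additive, so it extends to a unique $\mu_t(\omega)\in\cM(Z)$. On $N\times\R_+$, let $\mu$ be a fixed measure. Formula \eqref{eq:kernel} holds for indicators of $A\times C$ with $A\in\cS$ and $C$ clopen, and hence for all $f\ge0$ by the monotone class theorem.

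If $f$ is $U$-valued and $f(\xi)$ is integrable, then $\int|f|\,d\mu$ is finite by the section theorem. The Bochner integral in \eqref{eq:kernel} is then $\cS$-measurable, and \eqref{eq:proj} follows by testing with a countable separating family of linear functionals.
\end{proof}

In particular, $\mu^\xi_\tau$ is a regular conditional distribution of $\xi$ given $\cG_\tau$ for finite $\tau\in\cT_s$. Consider the mass that $\mu^\xi$ gives to the realized value of $\xi$,
\[
m^\xi_t(\omega)=\mu^\xi_t(\omega,\{\xi(\omega)\}),\qquad m^\xi_\infty=0.
\]
This process is measurable, since $(\lambda,z)\mapsto\lambda(\{z\})$ is Borel. It need not be adapted. If $\xi=\phi(\xi')$, then $\mu^\xi$ is the image of $\mu^{\xi'}$ under $\phi$, so
\begin{equation}\label{eq:mono}
m^{\xi'}\le m^\xi.
\end{equation}

\begin{definition}
A code $\xi$ is \emph{exhaustive} if $m^{\xi'}_\tau=m^\xi_\tau$ almost surely for every refinement $\xi'$ of $\xi$ and every $\tau\in\cT_s$.
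\end{definition}

Refinements of exhaustive codes are exhaustive. The next theorem is the key step of the article.

\begin{theorem}\label{thm:code}
An exhaustive code exists.
\end{theorem}
\begin{proof}
Given $[0,\infty]$-valued random variables $\sigma_1,\sigma_2,\dots$, the functional
\[
\xi\mapsto\sum_k2^{-k}E\,m^\xi_{\sigma_k}
\]
attains its infimum over all codes. Indeed, by \eqref{eq:mono}, a common refinement of a minimizing sequence is a minimizer. By \eqref{eq:mono} again, refining a minimizer leaves each $m^\xi_{\sigma_k}$ almost surely unchanged.

Let $\xi^1$ be a minimizer for the sequence of all nonnegative rational times, and set
\[
\rho=\inf\{q\in\mathbb Q_+\mid m^{\xi^1}_q>0\}.
\]
Let $\xi^2$ be a minimizer for the single time $\rho$. We claim that $\xi=(\xi^1,\xi^2)$ is exhaustive.

Let $\eta$ refine $\xi$. Write $\mu,m$ for the processes associated with $\xi$, and $\nu,m'$ for those associated with $(\xi,\eta)$. Then $\mu$ is the first marginal of $\nu$. Moreover, $m'=m^\eta$, because $\eta$ and $(\xi,\eta)$ refine each other. Almost surely,
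\begin{equation}\label{eq:stable}
m'_\rho=m_\rho\qquad\text{and}\qquad m'_q=m_q=m_q^{\xi^1}\quad\forall\,q\in\mathbb Q_+.
\end{equation}
Fix $\tau\in\cT_s$. The equality $m'_\tau=m_\tau$ holds on $\{\tau=\rho\}$ by \eqref{eq:stable}, and on $\{\tau=\infty\}$ by convention. Two cases remain.

\emph{Before $\rho$.} Fix $q\in\mathbb Q_+$. The event $\{\tau<q\}$ and the restriction of $\mu_\tau$ to it are $\cF_{q-}$-measurable, hence $\cG_q$-measurable. Conditioning on $\cG_q$ gives
\begin{multline*}
P(\tau<q,\ m_\tau>0,\ m_q=0)\\
=E\Big[\one_{\{\tau<q\}}\,\mu_q\big(\{z\mid\mu_\tau(\{z\})>0,\ \mu_q(\{z\})=0\}\big)\Big].
\end{multline*}
The set on the right is countable and consists of $\mu_q$-null points, so the probability is zero. On $\{\tau<\rho\}$ there is almost surely a rational $q>\tau$ with $m_q=0$. Thus $0\le m'_\tau\le m_\tau=0$ almost surely on this event.

\emph{After $\rho$.} Fix $q\in\mathbb Q_+$ and let
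\[
D(\omega)=\{(z,y)\mid\nu_q(\omega,\{(z,y)\})<\mu_q(\omega,\{z\})\}.
\]
By \eqref{eq:stable}, $(\xi,\eta)\notin D$ almost surely. The function $\one_{\{t>q\}}\one_{D(\omega)}(z,y)$ is $\cP\otimes\cB(Z\times Z)$-measurable, so Lemma~\ref{lem:kernel} shows that, almost surely,
\[
\nu_t(D)=0\qquad\forall\,t>q.
\]
On $\{m'_q=m_q>0\}$, the point $(\xi,\eta)$ carries all the $\nu_q$-mass of the fibre $\{\xi\}\times Z$, and this mass is positive. Every other point of the fibre therefore belongs to $D$. It follows that, on this event,
\[
m_t=\nu_t(\{\xi\}\times Z)=\nu_t(\{(\xi,\eta)\})=m'_t\qquad\forall\,t>q.
\]
On $\{\rho<\tau<\infty\}$ there is almost surely a rational $q<\tau$ with $m'_q=m_q>0$. Hence $m'_\tau=m_\tau$ almost surely on this event as well.
\end{proof}

Let $\nu\in\cM(Z\times Z)$ have first marginal $\lambda$. We say that $\nu$ \emph{preserves the atoms} of $\lambda$ if, whenever $\lambda(\{z\})>0$, there is a $y$ with $\nu(\{(z,y)\})=\lambda(\{z\})$.

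\begin{corollary}\label{cor:atoms}
If $\xi$ is exhaustive and $\eta$ is any code, then $\mu^{(\xi,\eta)}$ preserves the atoms of $\mu^\xi$ outside an evanescent set.
\end{corollary}
\begin{proof}
Write $\nu=\mu^{(\xi,\eta)}$. The indicator of $\{m^{(\xi,\eta)}\ne m^\xi\}$ has projection zero. By Lemma~\ref{lem:kernel}, outside an evanescent set we have $\nu_t(\{(z,y)\})=\mu^\xi_t(\{z\})$ for $\nu_t$-almost all $(z,y)$. The fibre over an atom of $\mu^\xi_t$ has positive $\nu_t$-measure, so it contains such a point.
\end{proof}

\section{Projections of closed-valued processes}\label{sec:main}

For $\lambda\in\cM(Z)$ and a measurable closed-valued $G:Z\rightrightarrows U$, the closed Aumann integral is
\[
I(G,\lambda)=\cl\Big\{\int f\,d\lambda\ \Big|\ f\in L^1(\lambda;U),\ f\in G\ \ \lambda\text{-a.e.}\Big\}.
\]
It is nonempty exactly when $\int d(0,G)\,d\lambda<\infty$. Choosing almost nearest points from a Castaing representation gives
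\begin{equation}\label{eq:dist}
d\Big(\int f\,d\lambda,\,I(G,\lambda)\Big)\le\int d(f,G)\,d\lambda\qquad\forall f\in L^1(\lambda;U).
\end{equation}
The next lemma rests on the familiar approximate form of Lyapunov's convexity theorem; compare \cite{hu}. What matters for us is that the functions $f^n$ do not depend on the measure.

\begin{lemma}\label{lem:aumann}
Let $\Theta$ be a measurable space and let $G:\Theta\times Z\rightrightarrows U$ be closed-valued and measurable. There are measurable $f^n:\Theta\times Z\to U$ and constants $c_n$, with $f^n\in G$ and $|f^n|\le d(0,G)+c_n$ on $\dom G$, such that the following hold whenever $\int d(0,G_\theta)\,d\lambda<\infty$.
\begin{enumerate}
\item[(a)] $I(G_\theta,\lambda)=\cl\{\int f^n_\theta\,d\lambda\mid n\in\N\}$.
\item[(b)] If $\nu$ preserves the atoms of $\lambda$ and $f\in L^1(\nu;U)$ satisfies $f(z,y)\in G_\theta(z)$ $\nu$-a.e., then $\int f\,d\nu\in I(G_\theta,\lambda)$.
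\item[(c)] If $\lambda$ has no atoms, then $I(G_\theta,\lambda)$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Castaing representation $(b^i)$ and let $b$ be, pointwise, the first $b^i$ with $|b^i|\le d(0,G)+1$. Let $(g^k)$ enumerate the functions
\[
b^i\one_{\{|b^i|\le j\}}+b\one_{\{|b^i|>j\}},\qquad i,j\in\N,
\]
extended by zero outside $\dom G$. This is again a Castaing representation. Let $(f^n)$ enumerate the functions $\sum_{k\le r}\one_{C_k}(z)g^k(\theta,z)$, where $(C_k)_{k\le r}$ is a finite partition of $Z$ into clopen, possibly empty, sets. These functions satisfy the stated bounds.

Fix $\theta$ and omit it from the notation. Let $\nu$ and $f$ be as in (b), and let $\epsilon>0$. By dominated convergence, $\min_{k\le r}|f-g^k|\to0$ in $L^1(\nu)$. Hence there is a Borel partition $(B_k)_{k\le r}$ of $Z\times Z$ such that
\[
\Big|\int f\,d\nu-\sum_k\int p_kg^k\,d\lambda\Big|<\epsilon,
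\]
where $p_k$ is the $\lambda$-density of the measure $C\mapsto\nu(B_k\cap(C\times Z))$. The $p_k$ are nonnegative and sum to one. Since $\nu$ preserves atoms, they take only the values $0$ and $1$ at the atoms of $\lambda$.

Choose simple functions $\tilde g^k$ with $\sum_k\int|g^k-\tilde g^k|\,d\lambda<\epsilon$, all constant on the cells of a finite Borel partition $(D_j)$. There is a Borel partition $(C_k)_{k\le r}$ of $Z$ with
\[
\lambda(C_k\cap D_j)=\int_{D_j}p_k\,d\lambda\qquad\forall\,j,k.
\]
To obtain it, assign each atom to the $C_k$ for which $p_k=1$ there, and divide the nonatomic part of each $D_j$ into pieces of the required measures. Then $\int(p_k-\one_{C_k})\tilde g^k\,d\lambda=0$, so
\[
\Big|\int f\,d\nu-\sum_k\int_{C_k}g^k\,d\lambda\Big|<2\epsilon.
\]
Approximating $(C_k)$ in measure by clopen partitions and letting $\epsilon\to0$, we get
\[
\int f\,d\nu\in\cl\Big\{\int f^n\,d\lambda\ \Big|\ n\in\N\Big\}\subseteq I(G,\lambda).
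\]
This proves (b). Taking for $\nu$ the product of $\lambda$ and a point mass proves (a). If $\lambda$ has no atoms, (b) applies to the product of $\lambda$ and the uniform distribution on two points. The closed set $I(G,\lambda)$ is then midpoint convex, which proves (c).
\end{proof}

A \emph{representation} of $\Gamma$ is a pair $(G,\xi)$ with $\Gamma=G(\xi)$, where $\xi$ is an exhaustive code and $G$ is closed-valued and $\cS\otimes\cB(Z)$-measurable. By \eqref{eq:factor} and Theorem~\ref{thm:code}, every measurable closed-valued process has one. We can now prove the main result.

\begin{theorem}\label{thm:main}
Every measurable closed-valued process $\Gamma$ in $U$ has a unique projection $\pr\Gamma$. It is empty-valued if $\Gamma$ is not integrable. If $\Gamma$ is integrable, then the following hold.
\begin{enumerate}
\item[(a)] For every representation $(G,\xi)$ of $\Gamma$,
\[
\pr\Gamma_t(\omega)=I\big(G_t(\omega,\cdot),\mu^\xi_t(\omega)\big).
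\]
\item[(b)] There are integrable selections $w^n$ of $\Gamma$ such that $\pr\Gamma=\cl\{\pr w^n\mid n\in\N\}$.
\item[(c)] $\pr\Gamma$ is the unique $\cS$-measurable closed-valued process with $\pr\Gamma_\tau=E^{\cG_\tau}\Gamma_\tau$ almost surely for every bounded $\tau\in\cT_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness and the nonintegrable case are immediate from Definition~\ref{def:proj}. Let $\Gamma$ be integrable. Put $\mu=\mu^\xi$ and denote the right side of (a) by $\hat\Gamma$. Apply Lemma~\ref{lem:aumann} with $\Theta=(\Omega\times\R_+,\cS)$. Since $d(0,\Gamma)$ is finite and integrable, the processes $w^n=f^n(\xi)$ are integrable selections of $\Gamma$, and $\int d(0,G)\,d\mu=\pr{[d(0,\Gamma)]}$ is finite. Lemmas~\ref{lem:kernel} and \ref{lem:aumann}(a) give
\[
\hat\Gamma=\cl\{\pr w^n\mid n\in\N\}.
\]
Thus $\hat\Gamma$ is $\cS$-measurable, and it lies in every closed-valued process that contains the projections of all integrable selections.

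Now let $w$ be any integrable selection. Write $w_t=f_t(\eta)$ for a code $\eta$ and a Borel function $f$, and put $\nu=\mu^{(\xi,\eta)}$. By Lemma~\ref{lem:kernel}, outside an evanescent set,
\[
\int|f_t(y)|\,\nu_t(dz,dy)<\infty,\qquad\int d\big(f_t(y),G_t(z)\big)\,\nu_t(dz,dy)=0,
\]
and $\pr w_t=\int f_t(y)\,\nu_t(dz,dy)$. Corollary~\ref{cor:atoms} and Lemma~\ref{lem:aumann}(b) yield $\pr w\in\hat\Gamma$. Hence $\hat\Gamma$ is the projection, and (a) and (b) hold.

Let $\tau\in\cT_s$ be bounded. The set $\hat\Gamma_\tau=\cl\{E^{\cG_\tau}w^n_\tau\mid n\in\N\}$ is $\cG_\tau$-measurable and contained in $E^{\cG_\tau}\Gamma_\tau$. Given an integrable selection $\zeta$ of $\Gamma_\tau$, let $w$ equal $\zeta$ on $\gph\tau$ and $w^1$ elsewhere. This is an integrable selection of $\Gamma$, so $E^{\cG_\tau}\zeta=\pr w_\tau\in\hat\Gamma_\tau$. This proves the equality in (c). Uniqueness in (c) follows by applying the section theorem to the distances from the points of a countable dense subset of $U$.
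\end{proof}

Two integrable processes $\Gamma$ and $\Gamma'$ can be represented with a common code, so (a) and \eqref{eq:dist} give
\begin{equation}\label{eq:contr}
H(\pr\Gamma,\pr\Gamma')\le\pr{[H(\Gamma,\Gamma')]}.
\end{equation}

The convex result of \cite[Section~6]{kp} is recovered as follows. Let $U=\R^d$ and write $\delta_C^*$ for the support function of $C$. With $g^k$ as in the proof of Lemma~\ref{lem:aumann}, monotone convergence applied to $\max_{k\le r}g^k\cdot y$ gives $\delta^*_{I(G,\lambda)}(y)=\int\delta_G^*(y)\,d\lambda$ whenever $I(G,\lambda)\neq\emptyset$. So, for integrable $\Gamma$,
\[
\delta^*_{\pr\Gamma}(y)=\pr{[\delta^*_\Gamma(y)]}
\]
for all bounded $\cS$-measurable $y$. If $\Gamma$ is convex-valued, then so is $\pr\Gamma$ by (b), and this identity determines it. In general it determines only the closed convex hull.

Recall that a function $h$ on $\Omega\times\R_+\times U$ is a \emph{normal integrand} if its epigraph is a measurable closed-valued process in $U\times\R$. Its \emph{epi-projection} is the integrand whose epigraph is $\pr{(\epi h)}$. The existence result in \cite{kp} requires convexity and an integrability condition on the conjugate of $h$.

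\begin{corollary}
Every normal integrand has an epi-projection.
\end{corollary}
\begin{proof}
If $\epi h$ is not integrable, the epi-projection is identically $+\infty$. Otherwise, take $w^n$ from Theorem~\ref{thm:main}(b). For rational $q\ge0$, each $w^n+(0,q)$ is an integrable selection of $\epi h$. Hence the closed sets $\pr{(\epi h)}$ are stable under addition of $\{0\}\times\R_+$, which means that they are epigraphs.
\end{proof}

We can also say exactly where the projection convexifies.

\begin{corollary}\label{cor:convex}
Let $\xi$ be exhaustive and let $A\in\cS$ be the set where $\mu^\xi$ has no atoms. The projection of every measurable closed-valued process is convex on $A$. There is a bounded measurable closed-valued process whose projection is nonconvex everywhere outside $A$.
\end{corollary}
\begin{proof}
The largest point mass $a_t=\max_z\mu^\xi_t(\{z\})$ is the limit of the largest masses of cylinders of length $n$. Thus $a$ is $\cS$-measurable and $A=\{a=0\}\in\cS$. If $\xi'$ refines $\xi$, then $\mu^{\xi'}$ has no atoms on $A$, so the first claim follows from Lemma~\ref{lem:aumann}(c).

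For the second, fix $u\ne0$. Let $G_t(z)=\{0,u\}$ if $\mu^\xi_t(\{z\})=a_t>0$, and $G_t(z)=\{0\}$ otherwise. Outside $A$, the projection of $G(\xi)$ is $\{0,a_tu,\dots,k_ta_tu\}$, where $1\le k_t<\infty$ is the number of atoms of mass $a_t$.
\end{proof}

To represent selections of $\pr\Gamma$, we use the following case of a theorem of Mertens \cite{mer}. Let $\Theta$ be a Polish space, let $\theta\mapsto\lambda_\theta\in\cM(Z)$ be Borel, and let $G:\Theta\times Z\rightrightarrows\R^d$ be bounded and measurable with nonempty compact values. Then the sets $J(\theta)$ of $\lambda_\theta$-integrals of selections of $G_\theta$ are compact and $J$ has a Borel graph. Moreover, there is a Borel function $\phi$ on $\gph J\times Z$ such that
\[
\phi(\theta,u,z)\in G_\theta(z)\qquad\text{and}\qquad\int\phi(\theta,u,z)\,\lambda_\theta(dz)=u.
\]

\begin{theorem}\label{thm:lift}
Let $\Gamma$ be measurable with nonempty closed bounded values, and let $\|\Gamma\|$ be integrable. For every $\cS$-measurable selection $v$ of $\pr\Gamma$ and every $\epsilon>0$, there is a selection $w$ of $\Gamma$ with $|\pr w-v|\le\epsilon$. If $U=\R^d$, there is one with $\pr w=v$.
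\end{theorem}
\begin{proof}
Take $w^n$ from Theorem~\ref{thm:main}(b). Let $A_n\in\cS$ be the set where $n$ is the first index with $|\pr w^n-v|\le\epsilon$. The selection $w=\sum_n\one_{A_n}w^n$ is dominated by $\|\Gamma\|$ and satisfies $\pr w=\sum_n\one_{A_n}\pr w^n$. This proves the first claim.

Let $U=\R^d$ and take \eqref{eq:factor} with $\xi$ exhaustive. After replacing empty or unbounded values of $G$ by $\{0\}$, put
\[
r=1+\|G\|,\qquad c_t=\int r_t\,d\mu^\xi_t,\qquad \tilde\mu_t(dz)=c_t^{-1}r_t(z)\,\mu^\xi_t(dz).
\]
Then $c$ is finite and $v_t/c_t\in I(G_t/r_t,\tilde\mu_t)$. Apply Mertens' theorem to $G/r$ with the parameter $\theta=(t,\lambda)\in\R_+\times\cM(Z)$ and $\lambda_\theta=\lambda$. The function
\[
f_t(\omega,z)=r_t(z)\,\phi\big(t,\tilde\mu_t(\omega),v_t(\omega)/c_t(\omega),z\big)
\]
is $\cS\otimes\cB(Z)$-measurable, takes values in $G$, and satisfies $\int f\,d\mu^\xi=v$. By Lemma~\ref{lem:kernel}, we may take $w=f(\xi)$.
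\end{proof}

The exact representation needs both boundedness and finite dimension, as standard examples with a trivial filtration show. If $\Gamma$ equals $\mathbb Z$ or $\sqrt2\,\mathbb Z$ on a space of two equally likely outcomes, the expectations of its selections form a countable dense subset of $\R$. If $\Omega=[0,1]$ with Lebesgue measure and $\Gamma(\omega)=\{0,\one_{[0,\omega]}\}\subset L^2[0,1]$, then $x\mapsto(1-x)/2$ belongs to $\pr\Gamma$ but is not the expectation of a selection.

\section{Regularity of paths}\label{sec:paths}

In this section $\cS=\cO$. Optional projections of real processes of class (D) inherit right-continuous and c\`adl\`ag paths \cite{dm}. For nonconvex sets, this does not follow from regularity of $\mu^\xi$, since $I(G,\cdot)$ is discontinuous on $\cM(Z)$ even for $G\equiv\{0,1\}$. The conclusion is nevertheless true. For related convergence results along sequences of $\sigma$-algebras, see \cite{hia}.

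We use the following criterion \cite[VI.48]{dm}, in which all sequences of stopping times are uniformly bounded. A bounded optional process $v$ is right-continuous if $Ev_{\tau_n}\to Ev_\tau$ whenever $\tau_n\downarrow\tau$. It is c\`adl\`ag if, in addition, $Ev_{\tau_n}$ converges for every increasing sequence $(\tau_n)$.

Let $\cK$ be the Polish space of nonempty compact subsets of $U$ with the metric $H$.

\begin{theorem}\label{thm:paths}
Let $\Gamma$ be a measurable $\cK$-valued process of class (D), that is, let the variables $\|\Gamma_\tau\|\one_{\{\tau<\infty\}}$ be uniformly integrable over all stopping times $\tau$. If $\Gamma$ is right-continuous, then $\op\Gamma$ is $\cK$-valued and right-continuous. If $\Gamma$ is c\`adl\`ag, then so is $\op\Gamma$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Assume that $\Gamma$ is c\`adl\`ag and contained in a fixed compact convex set $K$. Then $\op\Gamma\subseteq K$. Fix $u\in U$. For a nonempty random closed set $S\subseteq K$ and a $\sigma$-algebra $\cG\subseteq\cF$, put
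\[
e(S,\cG)=\inf\{E|u-E^{\cG}\zeta|\mid\zeta\text{ is a selection of }S\}.
\]
By Jensen's inequality, $e$ increases with $\cG$ and
\begin{equation}\label{eq:e}
|e(S,\cG)-e(S',\cG)|\le E\,H(S,S').
\end{equation}
For bounded $\tau$, we have $E\,d(u,\op\Gamma_\tau)=e(\Gamma_\tau,\cF_\tau)$. Here ``$\le$'' follows from Theorem~\ref{thm:main}(c), and ``$\ge$'' follows by pasting the variables $w^n_\tau$ from part (b) along an $\cF_\tau$-measurable partition.

If $\tau_n\downarrow\tau$, then $\cF_{\tau_n}\downarrow\cF_\tau$. Reverse martingale convergence and an interchange of two infima give $e(\Gamma_\tau,\cF_{\tau_n})\downarrow e(\Gamma_\tau,\cF_\tau)$. By \eqref{eq:e}, $e(\Gamma_{\tau_n},\cF_{\tau_n})$ has the same limit. If $(\tau_n)$ increases, then $\Gamma_{\tau_n}$ converges almost surely to some $S$. The sequence $e(S,\cF_{\tau_n})$ is increasing and bounded, so $e(\Gamma_{\tau_n},\cF_{\tau_n})$ converges by \eqref{eq:e}.

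By the criterion, $d(u,\op\Gamma)$ is c\`adl\`ag. Let $(u_k)$ be dense in $U$, with $u_1=0$. The map $C\mapsto(d(u_k,C))_k$ is a continuous injection of the compact space $\{C\in\cK\mid C\subseteq K\}$ into $\R^{\N}$. Hence $\op\Gamma$ is c\`adl\`ag.

\emph{Step 2.} Let $\Gamma$ be c\`adl\`ag and of class (D). Put $d_n(u)=\min_{k\le n}|u-u_k|$ and define the Schauder approximations
\[
\psi_n(u)=\frac{\sum_{k\le n}a_{nk}(u)u_k}{\sum_{k\le n}a_{nk}(u)},\qquad a_{nk}(u)=\big(d_n(u)+\tfrac1n-|u-u_k|\big)^+.
\]
The map $\psi_n$ is continuous, takes values in a compact convex set, and satisfies $|\psi_n(u)-u|\le d_n(u)+1/n$. Step~1 applies to $\Gamma^n=\psi_n(\Gamma)$.

Let $R^n=H(\Gamma^n,\Gamma)\le\|\Gamma\|+1$. For $T<\infty$, the set $\bigcup_{t\le T}\Gamma_t$ is almost surely relatively compact, so $\sup_{t\le T}R^n_t\to0$ almost surely. The optional section theorem \cite[IV.84]{dm} and uniform integrability give, for $\epsilon>0$,
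\[
\epsilon\,P\Big(\sup_{t\le T}\op R^n_t>\epsilon\Big)\le\sup_\tau E[R^n_\tau\one_{\{\tau\le T\}}]\to0.
\]
By \eqref{eq:contr}, a subsequence of $\op\Gamma^n$ converges almost surely to $\op\Gamma$ in $H$, uniformly on bounded intervals. Thus $\op\Gamma$ is $\cK$-valued and c\`adl\`ag.

\emph{Step 3.} Let $\Gamma$ be right-continuous and of class (D), and let $(K_j)$ be dense in $\cK$. For bounded $\tau$, let $C$ be the optional projection of the process that equals $\Gamma_\tau$ at all times. By Step~2, $C$ is $\cK$-valued and c\`adl\`ag. By Theorem~\ref{thm:main}(c), $C_\tau=\op\Gamma_\tau$. The optional set $\{\inf_jH(K_j,\op\Gamma)>0\}$ is therefore evanescent by the section theorem, so $\op\Gamma$ is $\cK$-valued. If $\tau_n\downarrow\tau$, then \eqref{eq:contr} gives
\[
E\,H(\op\Gamma_{\tau_n},C_{\tau_n})\le E\,H(\Gamma_{\tau_n},\Gamma_\tau)\to0.
\]
Hence $\op\Gamma_{\tau_n}\to\op\Gamma_\tau$ in probability. By the criterion, each $1\wedge H(K_j,\op\Gamma)$ is right-continuous, and thus so is $\op\Gamma$.
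\end{proof}

Predictable projections of bounded real processes preserve left-continuity. This fails for nonconvex sets.

\begin{example}
Let $(\cF_t)$ be the augmented filtration of a Brownian motion stopped at time $1$, and let $\cF=\cF_1$. Here $\cO=\cP$. If $\xi$ is an exhaustive code that generates $\cF$ up to null sets, then $\mu^\xi_t$ has no atoms for $t<1$ and is a point mass for $t\ge1$. For the constant process $\Gamma=\{0,1\}$, Theorem~\ref{thm:main} gives
\[
\pp\Gamma_t=\op\Gamma_t=\begin{cases}[0,1]&\text{if }t<1,\\ \{0,1\}&\text{if }t\ge1.\end{cases}
\]
\end{example}

\section{Projections of closed-valued integrands}\label{sec:int}

Let $X$ be a Polish space. A \emph{closed-valued integrand} is a closed-valued mapping $F:\Omega\times\R_+\times X\rightrightarrows U$ that is $\cF\otimes\cB(\R_+)\otimes\cB(X)$-measurable. It is an \emph{$\cS$-integrand} if it is $\cS\otimes\cB(X)$-measurable. Relations between integrands are meant for all $x$ outside a single evanescent set. Let $\Lambda_F$ be the set of $\cS$-measurable processes $w$ in $X$ for which the process $F(w)$, given by $F_t(w_t(\omega),\omega)$, is integrable. The integrand is \emph{inner semicontinuous} if $x\mapsto d(u,F_t(x,\omega))$ is upper semicontinuous for all $u$.

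In \cite{kp}, one only requires measurability of the sets where $\gph F_t(\cdot,\omega)$ meets a given open set. That condition concerns the closure of the graph and does not make $F(w)$ measurable. For instance, it holds if $F_t(x)=[0,1]$ for $x\in\R\setminus\{0\}$ and $F_t(0)=\{\one_A(t)\}$ with $A$ non-Borel. This is why we use joint measurability.

We need one more observation. If $A\subseteq Z$ is analytic and $\xi\notin A$ almost surely, then $A$, being universally measurable, lies in a Borel set $N$ with $P(\xi\in N)=0$. By Lemma~\ref{lem:kernel}, $\mu^\xi(N)=0$ outside an evanescent set. Such sets $A$ may therefore be discarded.

\begin{theorem}\label{thm:int}
Let $F$ be a closed-valued integrand with $\Lambda_F\neq\emptyset$. There is a smallest closed-valued $\cS$-integrand $\pr F$ such that
\begin{equation}\label{eq:int}
[\pr F](w)=\pr{[F(w)]}\qquad\forall\,w\in\Lambda_F.
\end{equation}
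Every other solution of \eqref{eq:int} agrees with $\pr F$ on $\dom\pr F$.

Assume in addition that $X$ is covered by open sets $V^i$, $i\in\N$, on which $d(0,F)\le\beta^i$ for integrable real processes $\beta^i$. Then $\pr F$ has nonempty values and is the only solution. In this case, $\pr F$ is inner semicontinuous if $F$ is.
\end{theorem}
\begin{proof}
As in \eqref{eq:factor}, write $F_t(x,\omega)=G_t(x,\xi(\omega))$ with $G$ Borel measurable and $\xi$ exhaustive. Put $\mu=\mu^\xi$ and
\[
\hat F_t(x)=I(G_t(x,\cdot),\mu_t),\qquad r_t(x)=\int d(0,G_t(x,z))\,\mu_t(dz).
\]
By Lemma~\ref{lem:aumann}(a), $\hat F$ is an $\cS$-integrand with domain $\{r<\infty\}$. For $w\in\Lambda_F$, the mapping $G_t(w_t(\omega),z)$ and the code $\xi$ form a representation of $F(w)$. So $\hat F$ solves \eqref{eq:int} by Theorem~\ref{thm:main}(a).

Let $\tilde F$ be another solution. Suppose that, for some $n$, the $\cS\otimes\cB(X)$-measurable set
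\[
B=\{r\le n\}\cap\{\hat F\neq\tilde F\}
\]
has a nonevanescent projection $B'$ on $\Omega\times\R_+$. We argue as in \cite[Section~3]{kp}. By the measurable selection and projection theorems \cite[III.22, III.23]{cv}, $B'$ contains the graph of a random time $\sigma$ with $P(\sigma<\infty)>0$. Define a measure on $\cS$ by $\lambda(A)=P(\{\omega\mid(\omega,\sigma(\omega))\in A\})$. The same theorems, applied to the $\lambda$-completion of $\cS$, give an $\cS$-measurable $w$ with $(\omega,t,w_t(\omega))\in B$ for $\lambda$-almost all $(\omega,t)$. The set where this holds is in $\cS$ and is nonevanescent, so it contains $\gph\tau$ for some $\tau\in\cT_s$ with $P(\tau<\infty)>0$.

Let $w'$ equal $w$ on $\gph\tau$ and a fixed element of $\Lambda_F$ elsewhere. Since
\[
E[d(0,F_\tau(w_\tau))\one_{\{\tau<\infty\}}]=E[r_\tau(w_\tau)\one_{\{\tau<\infty\}}]\le n,
\]
we have $w'\in\Lambda_F$. But $\hat F(w')\ne\tilde F(w')$ on $\gph\tau$, contrary to \eqref{eq:int}. Thus $\tilde F=\hat F$ on $\dom\hat F$, and $\hat F$ is the smallest solution.

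Under the additional assumption, choose $\xi$ so that also $\beta^i_t=b^i_t(\xi)$ with Borel functions $b^i$. The set of $z$ for which $d(0,G_t(x,z))>b^i_t(z)$ for some $i$, $t$ and $x\in V^i$ is analytic and can be discarded. Thus $r\le\pr\beta^i<\infty$ on $V^i$, which gives nonemptiness and uniqueness.

If $F$ is inner semicontinuous, discard also the analytic set of those $z$ for which there are $t$, $u$ and $x_k\to x$ with
\[
\limsup_k d(u,G_t(x_k,z))>d(u,G_t(x,z)).
\]
Fix $(\omega,t)$ outside the resulting evanescent set. Let $x_k\to x\in V^i$ and let $f$ be a $\mu_t$-integrable selection of $G_t(x,\cdot)$. Then $d(f,G_t(x_k,\cdot))\to0$ $\mu_t$-a.e., with the bound $|f|+b^i_t$ for large $k$. By \eqref{eq:dist} and dominated convergence, $d(\int f\,d\mu_t,\hat F_t(x_k))\to0$. Such integrals are dense in $\hat F_t(x)$, so $\hat F$ is inner semicontinuous.
\end{proof}

When $U=\R^d$, Theorems~\ref{thm:main} and \ref{thm:int} apply to all closed-valued mappings with a product measurable graph. Indeed, write the graph as the preimage under $\xi$ of a Borel subset of $Z\times\R_+\times X\times\R^d$. Discard the analytic set of $z$ for which some section in $\R^d$ is not closed. The remaining sections meet open sets in $\sigma$-compact sets. A Borel set with $\sigma$-compact sections has a Borel projection \cite[Theorem~18.18]{kec}, so the mapping is measurable. In infinite dimensions, the measurability assumption cannot be weakened in this way.

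\begin{example}
Let $\Omega$ be a single point and let $U$ be infinite-dimensional. The unit sphere of $U$ is not $\sigma$-compact, so it contains a closed copy $W$ of $\N^{\N}$ \cite[Theorem~7.10]{kec}. Choose a closed set $C\subseteq\R_+\times W$ whose projection on $\R_+$ is not Borel. Then $\Gamma_t=\{0\}\cup C_t$ is bounded and has a closed graph, but it is not measurable. Every point of the graph lies on a selection, so a projection would be a smallest measurable closed-valued mapping containing $\Gamma$. Changing a mapping at one time preserves measurability, so this smallest mapping would equal $\Gamma$. Hence $\Gamma$ has no projection.
\end{example}

\end{document}
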